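# The Inverse Mean First-Passage Time Problem in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which functions $\tau(x)$ can be the mean first-passage time of an overdamped particle to a target? Keidar, Reuveni, and Sokolov recently answered this question on the half-line and showed that superquadratic growth requires potential wells. We treat a bounded target in any dimension. Their admissibility condition splits into two exact conditions, one for potentials and a weaker one for arbitrary forces, and some polynomial profiles can be generated only by nonconservative forces. We also determine how deep the wells must be. Growth $\tau\sim r^\alpha$ with $\alpha>2$ is possible with radial barriers no higher than $(\alpha-2)\ln r-\beta\ln\ln r$ if and only if $\beta\le1$. This threshold holds in every dimension, whether or not the force is conservative.

---

Computing the mean first-passage time (MFPT) in a given force field is a classical problem of rate theory [1,2]. Keidar, Reuveni, and Sokolov [3] recently reversed it. They proved that an increasing profile $\tau(x)$ on the half-line is the MFPT of a potential landscape exactly when $\int^\infty dx/\tau'=\infty$, and that the landscape is then unique. They also proved that a log-log exponent $\alpha>2$ requires local minima at arbitrarily large distances, and gave an example with barriers of height about $(\alpha-1)\ln x$.

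Two questions remain. The first concerns higher dimensions, where the MFPT has no quadrature formula and a force need not have a potential. The second is quantitative and arises already on the line: how high must the barriers be?

Other inverse first-passage studies recover one-dimensional dynamics from exit-time distributions [4] or splitting probabilities [5]. Closer to our first question is the recovery of a conductivity from one solution of an elliptic equation by integration along its gradient lines [6,7], a method that we borrow. Around a target, however, that method only makes $\tau$ a solution of the backward equation, which need not be the MFPT. For the forward problem, polynomial bounds on hitting times are known under pointwise conditions on the drift [8,9]. We also use the Lyapunov functions, radial comparison, and excursion cycles of classical recurrence theory [10,11].

In this Letter we answer both questions. We find the exact admissibility condition in dimension $d$, first for potentials and then for arbitrary forces, and give a profile that separates the two. We then derive a necessary and sufficient integral test linking the growth of $\tau$ to barrier heights.

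*The backward equation and its defect.*—In units where the mobility and $k_BT$ equal one, the particle obeys $\dot X=F(X)+\sqrt2\,\xi$, with $\xi$ standard white noise. It moves in the connected exterior $\Omega\subset\mathbb R^d$ of a bounded target with smooth surface $\Sigma$. For $d=1$, $\Omega$ is a half-line. Forces and potentials are smooth ($C^\infty$) up to $\Sigma$, with no restriction on their growth. Let $T$ be the time of arrival at $\Sigma$, with $T=\infty$ if the particle never arrives.

A *profile* is a smooth function $\tau$ that is positive in $\Omega$, vanishes on $\Sigma$ with nonzero gradient, and tends to infinity as $|x|\to\infty$. A force *realizes* it if $\mathbb E_xT=\tau(x)$ for all $x$. This requires the backward equation
$$L\tau\equiv\nabla^2\tau+F\cdot\nabla\tau=-1. \tag{1}$$

Suppose that Eq. (1) holds. Let $T_R$ be the first time at which $\tau(X)=R$, and set $h_R(x)=\mathbb P_x(T_R<T)$. For $\tau(x)<R$, Dynkin's formula gives
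$$\mathbb E_x\min(T,T_R)=\tau(x)-Rh_R(x). \tag{2}$$
Hence $h_R\le\tau/R\to0$, and monotone convergence yields
$$\mathbb E_xT=\tau(x)-v(x),\qquad v=\lim_{R\to\infty}Rh_R\ge0 . \tag{3}$$
We call $v$ the *defect*. The inverse problem is to solve Eq. (1) for a force whose defect vanishes.

*The admissibility condition for potentials.*—For $F=-\nabla U$, Eq. (1) reads
$$\nabla U\cdot\nabla\tau=1+\nabla^2\tau . \tag{4}$$
Let $\Phi_s$ be the flow of $dx/ds=\nabla\tau$. Along the gradient line leaving $z\in\Sigma$,
$$U(\Phi_sz)=U(z)+\int_0^s\big[1+\nabla^2\tau(\Phi_uz)\big]\,du . \tag{5}$$
This line exists for a flow time $s_*(z)=\int d\ell/|\nabla\tau|$, where $\ell$ is its arc length.

**Result 1.** *A potential realizes a profile $\tau$ if and only if it solves Eq. (4) and*
$$s_*(z)=\infty\quad\text{for almost every }z\in\Sigma . \tag{6}$$
*Such a potential is determined by its values on $\Sigma$. If $\tau$ has no critical points, Eq. (6) alone is necessary and sufficient for a realizing potential to exist. When it holds, every smooth function on $\Sigma$ is the boundary value of exactly one.*

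The proof (Appendix A) rests on an exact identity. For every solution of Eq. (4),
$$\int_\Sigma e^{-U}\,\partial_nv\,d\sigma=\int_\Sigma e^{-U}|\nabla\tau|\,e^{-s_*}\,d\sigma , \tag{7}$$
where the normal $n$ points into $\Omega$. To interpret it, regard $-e^{-U}\nabla\tau$ as a current that is created with the Boltzmann density and drains into the target. Of the current arriving at $z$, a fraction $e^{-s_*(z)}$ enters from infinity. The profile is the true MFPT exactly when the total inflow from infinity is zero.

Condition (6) does not involve $U$, so the solutions of Eq. (4) succeed or fail together. For $d=1$ the surface $\Sigma$ is a point, and we recover the criterion and uniqueness of Ref. [3]. For $d\ge2$ the additive constant becomes a free function. For example, an admissible radial profile around a spherical target is realized by
$$U=\ln\tau'(r)+(d-1)\ln r+\int^r\frac{du}{\tau'(u)} \tag{8}$$
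plus any smooth function of the direction.

*The admissibility condition for arbitrary forces.*—Equation (1) fixes only the component of $F$ normal to the level surfaces of $\tau$. A tangential force leaves the equation intact, but it can change the defect. What matters is then the smallest slope on each level surface,
$$g(t)=\min_{\tau(x)=t}|\nabla\tau(x)|^2 .$$

**Result 2.** *A profile is realized by some force if and only if Eq. (1) has a smooth solution $F_0$ and*
$$\int_{t_1}^\infty\frac{dt}{g(t)}=\infty\quad\text{for every }t_1>0. \tag{9}$$

The requirement on $F_0$ is local, because local solutions can be joined by a partition of unity. Away from critical points, $F_0=-(1+\nabla^2\tau)\nabla\tau/|\nabla\tau|^2$ is a solution. Near a nondegenerate critical point, the components of $\nabla\tau$ are coordinates. Taylor's theorem in these coordinates shows that a solution exists exactly when $\nabla^2\tau=-1$ at that point.

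Necessity is proved in Appendix B. For sufficiency, Appendix C constructs a tangential force that steers the particle toward the flattest part of each level surface.

As an application, suppose that $\tau=A(x/|x|)\,|x|^\alpha$ at large distances, with $A>0$ and $\alpha>2$. Then $|\nabla\tau|\ge\alpha\tau/|x|$, so $g(t)\ge ct^{2-2/\alpha}$ and Eq. (9) fails. No force in any dimension produces such a profile.

*A profile that no potential can generate.*—For $d=1$, conditions (6) and (9) coincide. For $d\ge2$, consider
$$\tau(x)=|x|^2+x_d^4-1, \tag{10}$$
with the convex region $\tau\le0$ as the target. There are no critical points in $\Omega$. On the plane $x_d=0$ we have $|\nabla\tau|^2=4(\tau+1)$. Thus $g(t)\le4(t+1)$, and by Result 2 some force realizes the profile.

The gradient flow, however, obeys $dx_d/ds=2x_d+4x_d^3$, which blows up in finite time unless $x_d=0$. Condition (6) therefore fails. *Every force that realizes Eq. (10) is nonconservative.* The MFPT to a single target can thus be incompatible with equilibrium.

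*Superquadratic scaling requires logarithmically high barriers.*—Let the target lie in the ball $|x|\le r_0$, with $r_0>0$. For $d=1$, take $\Omega=(r_0,\infty)$. Define
$$\bar U(r)=-\int_{r_0}^r\max_{|x|=u}\frac{F\cdot x}{u}\,du,\qquad B(r)=\max_{r_0\le u\le r}\bar U(u)-\bar U(r). \tag{11}$$
On the line, and for radial potentials, $B(r)$ is the ordinary barrier that a particle at $r$ must climb to reach $r_0$. In general it is the barrier built from the most outward force on each sphere. We call it the *radial barrier*.

Let $f$ be convex on $[0,\infty)$ with $f(0)=0$. Assume that for $r>0$ it is smooth and positive, with $rf'\le\gamma f$ for some constant $\gamma$. Let $H(r)\ge0$ be smooth and nondecreasing. We write $\tau\asymp f$ if $\tau(x)/f(|x|)$ lies between two positive constants at large $|x|$.

**Result 3.** *In every dimension:*

*(i) If the MFPT of a force obeys $\ln\tau(x)/\ln|x|\to\alpha>2$, then*
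$$\limsup_{r\to\infty}\frac{B(r)}{\ln r}\ge\alpha-2 . \tag{12}$$

*(ii) If a force has $\tau\asymp f$, and $B\le H$ at large $r$, then*
$$\int^\infty\frac{r\,e^{H(r)}}{f(r)}\,dr=\infty . \tag{13}$$

*(iii) Conversely, if Eq. (13) holds and the target is the ball $|x|\le r_0$, an explicit radial potential has $B\le H$ and $\tau=f(r)[1+O(1/r)]$.*

The proofs are in Appendices D and E. An eventually nondecreasing landscape has bounded $B$, so part (i) contains the theorem of Ref. [3] that wells are necessary. It shows further that wells of bounded depth never suffice, however many there are.

For $f=r^\alpha$ with $\alpha>2$, take
$$H(r)=(\alpha-2)\ln r-\beta\ln\ln r \tag{14}$$
at large $r$. The integrand in Eq. (13) is $1/(r\ln^\beta r)$, so these barriers suffice if and only if $\beta\le1$. Compared with the example of Ref. [3], the barriers are lower by about $\ln r$. The power law also holds in the strong sense $\tau/r^\alpha\to1$, rather than only on logarithmic axes.

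Heuristically, the saving comes from repeated visits. In the earlier example, cliffs prevent the particle from returning to a well that it has left. In ours, it falls into each well many times.

Setting $H=0$ locates the ceiling for monotone landscapes. They can produce $\tau\sim r^2\ln r$, but not $\tau\asymp r^2\ln^{1+\epsilon}r$ for any $\epsilon>0$.

On the line, no growth assumption is needed. Appendix F shows that *every* landscape with a finite MFPT obeys
$$\int^\infty\frac{x\,e^{B(x)}}{\tau(x)}\,dx=\infty . \tag{15}$$

*Conclusions.*—Equations (6) and (9) are the two forms that the one-dimensional admissibility condition takes in higher dimensions. A potential must meet the condition along almost every gradient line, whereas a general force needs only the smallest slope on each level surface. Nonconservative forces therefore realize more profiles. They do not lower the radial barriers needed for a given growth law, which are fixed by Eq. (13).

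Three limits of these results should be noted. The admissibility conditions concern infinity, so data from a bounded region cannot establish them. For anisotropic forces, $B$ is not a saddle-point height. Finally, when $\tau$ has critical points, Result 1 does not decide whether Eq. (4) has a smooth solution; the analogous question for conductivities is studied in Ref. [12].

## End Matter

*Appendix A: Proof of Result 1.*—Let $U$ solve Eq. (4), and put $\rho=e^{-U}$ and $d\mu=\rho\,dx$. Then $L=\rho^{-1}\nabla\cdot\rho\nabla$ and
$$\nabla\cdot(\rho\nabla\tau)=-\rho . \tag{A1}$$
By Sard's theorem, we may let $R\to\infty$ through regular values of $\tau$.

The functions $v_R=Rh_R$ solve $Lv_R=0$ in $\Omega_R=\{0<\tau<R\}$, vanish on $\Sigma$, and obey $0\le v_R\le\tau$. By the Schauder estimates [13], they converge to $v$ with two derivatives on compact sets, up to $\Sigma$. Hence $Lv=0$. The strong maximum principle and Hopf's lemma [13] leave two possibilities: $v\equiv0$, or $\partial_nv>0$ on all of $\Sigma$.

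The function $\tau-v_R$ vanishes on $\partial\Omega_R$ and obeys $L(\tau-v_R)=-1$. The function $1-h_R$ is annihilated by $L$, equals one on $\Sigma$, and vanishes on $\{\tau=R\}$. Green's identity for this pair gives
$$\int_{\Omega_R}(1-h_R)\,d\mu=\int_\Sigma\rho\,\partial_n(\tau-v_R)\,d\sigma .$$
Since $1-h_R$ increases to one,
$$\mu(\Omega)=\int_\Sigma\rho|\nabla\tau|\,d\sigma-\int_\Sigma\rho\,\partial_nv\,d\sigma<\infty . \tag{A2}$$

We now compute $\mu(\Omega)$ a second way. By Eq. (A1) and Liouville's formula, $\Phi_s$ multiplies $\mu$-volumes by $e^{-s}$. The map $(z,s)\mapsto\Phi_sz$, with $z\in\Sigma$ and $0\le s<s_*(z)$, is injective because $\tau$ strictly increases along each line. In these coordinates,
$$d\mu=\rho(z)|\nabla\tau(z)|\,e^{-s}\,d\sigma\,ds .$$

Let $N$ be the set of points not covered by this map. A backward trajectory from $N$ stays in a compact sublevel set of $\tau$ and never reaches $\Sigma$. It therefore exists for all times and remains in $N$. For $s>0$ this gives $\mu(N)\ge\mu(\Phi_{-s}N)=e^s\mu(N)$. Since $\mu$ is finite, $\mu(N)=0$. Consequently,
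$$\mu(\Omega)=\int_\Sigma\rho|\nabla\tau|\,(1-e^{-s_*})\,d\sigma . \tag{A3}$$

Comparing Eqs. (A2) and (A3) proves Eq. (7). Hence $v\equiv0$ if and only if Eq. (6) holds. Equation (5) determines $U$ from its boundary values outside the null set $N$, and thus everywhere by continuity.

If $\tau$ has no critical points, $|\nabla\tau|$ is bounded below on each sublevel set. Every backward trajectory then reaches $\Sigma$, and $(z,s)$ are smooth global coordinates. Equation (5) defines a smooth solution of Eq. (4) for any smooth boundary values, which completes the proof.

*Appendix B: Condition (9) is necessary.*—Assume Eq. (1). At a critical point $x_c$, with level $t_c$, we have $\nabla^2\tau=-1$. The Hessian therefore has a unit eigenvector $e$ with eigenvalue $-\lambda<0$. On the segment $x_c+ue$,
$$\tau=t_c-\lambda u^2/2+O(u^3),\qquad|\nabla\tau|=O(u).$$
A short piece of this segment meets every level just below $t_c$, and on it
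$$|\nabla\tau|^2\le C\,(t_c-\tau). \tag{B1}$$
Thus $\int dt/g$ diverges at every critical level.

Suppose now that $\int_{t_1}^\infty dt/g<\infty$. Then there are no critical levels above $t_1$. The flow of $\nabla\tau/|\nabla\tau|^2$ carries the higher level surfaces, which are compact, smoothly onto one another. After increasing $t_1$, the function $g$ is therefore positive and continuous on $[t_1,\infty)$. Set
$$\eta(t)=\int_{t_1}^t\exp\left[\int_{t_1}^{u}\frac{du'}{g(u')}\right]du .$$
Then $\eta(t)\le Ct$, and for $\tau>t_1$,
$$L\eta(\tau)=\eta'(\tau)\left[\frac{|\nabla\tau|^2}{g(\tau)}-1\right]\ge0 .$$
Dynkin's formula in $\{t_1<\tau<R\}$ gives $\eta(\tau(x))\le\eta(R)h_R(x)\le CRh_R(x)$. Hence $v(x)>0$ wherever $\tau(x)>t_1$, for every force solving Eq. (1).

*Appendix C: Condition (9) is sufficient.*—Let $L_0$ be the generator of $F_0$. Since $L_0\tau=-1$, the profile has no local minimum in $\Omega$.

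For $d=1$, a critical point would be a strict maximum, and a local minimum would have to follow it. So there are no critical points, Eq. (9) is Eq. (6), and Result 1 applies.

For $d\ge2$, we construct a solution $F$ of Eq. (1) and a smooth function $V$ such that
$$LV\le0,\qquad V|_\Sigma=0,\qquad V/\tau\to\infty\ \text{ as }|x|\to\infty . \tag{C1}$$
This suffices: Dynkin's formula gives $h_R(x)\min_{\tau=R}V\le V(x)$, so $Rh_R\to0$.

*Step 1: connected level surfaces.* Let $a$ be a regular value exceeding the maximum of $\tau$ on a ball that contains the target. Let $D_a$ be the unique unbounded component of $\{\tau>a\}$, and put $\Gamma=\partial D_a$.

Every component of $\{\tau\le a\}$ touches $\Sigma$, since otherwise it would contain a local minimum. The union of this set with the target is therefore connected. It remains connected when the bounded components of $\{\tau>a\}$ are added. Hence $\overline{D_a}$ and $\mathbb R^d\setminus D_a$ are both connected. Two closed connected sets covering $\mathbb R^d$ have a connected intersection (unicoherence of $\mathbb R^d$). Thus $\Gamma$ is a compact connected hypersurface.

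*Step 2: shells.* If $\mathcal S=\overline{D_a}\cap\{\tau\le b\}$ contains no critical point, we call it a *shell*. The flow of $\nabla\tau/|\nabla\tau|^2$ identifies it with $\Gamma\times[a,b]$. Let $g_{\mathcal S}(t)$ be the minimum of $|\nabla\tau|^2$ on $\Gamma\times\{t\}$. We claim that $b$ can be chosen so that $\mathcal S$ is a shell with
$$\int_a^b\frac{dt}{g_{\mathcal S}(t)}\ge1 . \tag{C2}$$

If $D_a$ contains no critical point, every $b>a$ is allowed. All sufficiently high level sets lie entirely in $D_a$, so $g_{\mathcal S}=g$ there, and Eq. (9) gives the claim. Otherwise, let $t_c>a$ be the lowest level of a critical point in $D_a$. Every $b\in(a,t_c)$ is allowed, and by Eq. (B1) the integral diverges as $b\to t_c$.

We may therefore choose disjoint shells $\mathcal S_j$ obeying Eq. (C2), with $a_1<b_1<a_2<\cdots\to\infty$.

*Step 3: two functions on each shell.* Divide $[a,b]$ into short intervals $I_k$, and let $g_k$ be the value of $g_{\mathcal S}$ at a point of $I_k$. For a fine enough division, uniform continuity gives two properties. First, $\sum_k|I_k|/g_k\ge1/2$. Second, there are nonempty open sets $O_k\subset\Gamma$ with $|\nabla\tau|^2<2g_k$ on $O_k\times I_k$.

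Choose a smooth function $m_k$ on $\Gamma$ whose critical points all lie in $O_k$. On a circle, take a function with one maximum and one minimum, both in $O_k$. In higher dimensions, take a Morse function and move its finitely many critical points into $O_k$ by a diffeomorphism. This is possible because $\Gamma$ is connected [14].

Choose also smooth functions $0\le\chi_k\le1$, supported in the interior of $I_k$, with $\int\chi_k\,dt\ge|I_k|/2$. For $(y,t)\in\Gamma\times[a,b]$, define
$$\kappa(t)=\sum_k\frac{\chi_k(t)}{4g_k},\qquad\psi(y,t)=\sum_k\chi_k(t)\,m_k(y),$$
and extend both by zero. Then $\int\kappa\,dt\ge1/16$.

Let $\nabla_\parallel$ denote the gradient along level surfaces. At a point of the shell where $\kappa|\nabla\tau|^2\ge1/2$, some $\chi_k(t)$ is positive and $|\nabla\tau|^2\ge2g_k$, so $y\notin O_k$. Hence, on the shell,
$$\kappa(\tau)|\nabla\tau|^2\ge\tfrac12\quad\Longrightarrow\quad\nabla_\parallel\psi\ne0 . \tag{C3}$$

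*Step 4: the force.* Let $\kappa_j$ and $\psi_j$ be these functions for $\mathcal S_j$. Define $\phi_j$ by $\phi_j''=\kappa_j$, with $\phi_j=0$ for $t\le a_j$. Choose $\epsilon_j>0$ so that $\epsilon_j(|\psi_j|+|L_0\psi_j|)\le1/2$ everywhere. With constants $k_j>0$ to be fixed, set
$$V=\tau+\sum_j\left[\mathbf 1_{D_{a_j}}\phi_j(\tau)+\epsilon_j\psi_j\right],\qquad F=F_0-\sum_jk_j\nabla_\parallel\psi_j .$$
Both sums are locally finite. They are smooth because $\phi_j$ vanishes near $a_j$ and $\psi_j$ is supported in the interior of $\mathcal S_j$. The added force is tangential, so $F$ solves Eq. (1).

We have $L_0\phi_j(\tau)=-\phi_j'+\kappa_j|\nabla\tau|^2$ and $\phi_j'\ge0$. Therefore $LV\le-1$ outside the shells, while on $\mathcal S_j$,
$$LV\le-\tfrac12+\kappa_j|\nabla\tau|^2-k_j\epsilon_j|\nabla_\parallel\psi_j|^2 .$$
The right side is negative where $\kappa_j|\nabla\tau|^2<1/2$. The rest of the shell is compact, and there $|\nabla_\parallel\psi_j|$ is bounded away from zero by Eq. (C3). A large enough $k_j$ thus gives $LV\le0$ on all of $\mathcal S_j$.

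Finally, $V=\tau$ near $\Sigma$. Each $D_{a_j}$ contains all sufficiently distant points, and $\phi_j'\ge1/16$ beyond $b_j$. Hence $\liminf V/\tau\ge1+n/16$ for every $n$. This proves Eq. (C1) and Result 2.

*Appendix D: Lower bounds on the barriers.*—We compare the duration of an outward excursion with the part of it spent at moderate distances. Fix radii $r_0<a<b<c$. An *excursion* begins when the particle reaches $|x|=b$ and ends when it next reaches $|x|=a$. By the strong Markov property, its mean duration is at least
$$\Lambda=\inf_{|x|=b}\tau-\sup_{|x|=a}\tau .$$

We claim that the mean time it spends in $|x|\le c$ is at most
$$\Theta=c^2(c/a)^{d-1}\exp\Big[\max_{r_0\le u\le c}B(u)\Big]. \tag{D1}$$
Take $c'>c$ and a continuous function $0\le\chi\le1$ that equals one on $[a,c]$ and zero beyond $c'$. Define
$$Y(r)=\int_a^rds\int_s^\infty du\,\chi(u)\,(u/s)^{d-1}e^{\bar U(s)-\bar U(u)} .$$
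Since $Y'\ge0$ and $F\cdot x/r\le-\bar U'(r)$,
$$LY\le Y''+\left[\frac{d-1}{r}-\bar U'\right]Y'=-\chi .$$
Dynkin's formula bounds the time in question by $\sup Y$. Using $\bar U(s)-\bar U(u)\le B(u)$ for $s\le u$, and letting $c'\to c$, gives Eq. (D1).

Start the particle at a fixed $x_0\in\Omega$ with $|x_0|<b$. Let $Z(r)$ be the mean time spent in $|x|>r$ before absorption. It is positive by ellipticity, and it tends to zero as $r\to\infty$ because $\tau(x_0)<\infty$.

Suppose that $\Theta<\Lambda$, and let $\nu$ be the mean number of excursions. It is positive, and it is finite because $\nu\Lambda\le\tau(x_0)$. All time spent beyond $b$ belongs to excursions, so
$$Z(b)-Z(c)\le\nu\Theta,\qquad Z(c)\ge\nu(\Lambda-\Theta).$$
Eliminating $\nu$ gives $Z(c)\ge(1-\Theta/\Lambda)Z(b)$.

Apply this to triples $(a_n,b_n,b_{n+1})$ with $b_n\uparrow\infty$ and $\Lambda_n>0$. If $\sum_n\Theta_n/\Lambda_n$ converged, $Z(b_n)$ would stay bounded away from zero. Therefore
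$$\sum_n\frac{\Theta_n}{\Lambda_n}=\infty . \tag{D2}$$

For part (i), suppose that Eq. (12) fails. Then $B(r)\le h\ln r$ at large $r$, for some $0\le h<\alpha-2$. Choose $\delta\in(0,1)$ with $2+h+(d-1)\delta<\alpha$. For large $n$, take $b_n=2^n$ and $a_n=b_n^{1-\delta}$. Then
$$\Lambda_n=b_n^{\alpha+o(1)},\qquad\Theta_n\le Cb_n^{2+h+(d-1)\delta},$$
which contradicts Eq. (D2).

For part (ii), let $c_1f\le\tau\le c_2f$ at large distances. Put $q=2c_2/c_1$, $b_n=q^n$, and $a_n=b_{n-1}$. Convexity gives $f(a_n)\le f(b_n)/q$, so $\Lambda_n\ge c_1f(b_n)/2$ for large $n$. The bound $rf'\le\gamma f$ gives $f(b_{n+2})\le q^{2\gamma}f(b_n)$. Since $H$ is nondecreasing,
$$\frac{\Theta_n}{\Lambda_n}\le C\,\frac{b_n^2\,e^{H(b_{n+1})}}{f(b_n)}\le C'\int_{b_{n+1}}^{b_{n+2}}\frac{re^{H(r)}}{f(r)}\,dr .$$
Summing and using Eq. (D2) proves Eq. (13).

*Appendix E: Landscapes that attain the bound.*—Let $w$ be smooth, with period one and mean zero, such that $|w|\le1$ and $w=-1$ on $[0,1/4]$. Define a radial profile by $\tau(r_0)=0$ and
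$$\tau'(r)=f'(r)\,[1+\theta(r)w(r)],\qquad\theta=\tanh(H/2). \tag{E1}$$
Its slope is positive. Let $U$ be given by Eq. (8), which solves Eq. (4) by direct differentiation. We check growth, barrier height, and admissibility in turn.

First, $f'\theta$ is nonnegative and nondecreasing, and the integral of $w$ over any interval has modulus at most one. The second mean value theorem gives
$$\left|\int_{r_0}^rf'\theta w\,du\right|\le f'(r)\le\frac{\gamma f(r)}{r}.$$
Convexity also gives $f(r_0)\le r_0f(r)/r$. Hence $\tau=f(r)[1+O(1/r)]$.

Second, the last two terms of Eq. (8) are nondecreasing, as are $f'$ and $\theta$. For $u\le r$,
$$U(u)-U(r)\le\ln\frac{\tau'(u)}{\tau'(r)}\le\ln\frac{1+\theta(r)}{1-\theta(r)}=H(r).$$
Thus $B\le H$.

Third, on $[n,n+1/4]$, with $n$ a large integer,
$$\frac1{\tau'}=\frac{1+e^H}{2f'}\ge\frac{re^H}{2\gamma f}.$$
The ratio $f(n+1)/f(n-1)$ is bounded, so
$$\int_n^{n+1/4}\frac{dr}{\tau'}\ge\frac{n\,e^{H(n)}}{8\gamma f(n+1)}\ge c\int_{n-1}^n\frac{re^H}{f}\,dr ,$$
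with $c>0$ independent of $n$. By Eq. (13), $\int^\infty dr/\tau'=\infty$. Result 1 then shows that $U$ realizes $\tau$, which proves part (iii).

*Appendix F: Proof of Eq. (15).*—On the line, put $S(x)=\int_{r_0}^xe^{U}dy$ and $\mathcal Z(x)=\int_x^\infty e^{-U}dy$. The classical formula $\tau'=S'\mathcal Z$ [2,3] and integration by parts give
$$\tau=S\mathcal Z+A,\qquad A(x)=\int_{r_0}^xSe^{-U}dy .$$
By the definition of $B$, we have $A'\le xe^{B}$. If $\tau$ is bounded, Eq. (15) is immediate. Otherwise it is enough to show that $\int^\infty(A'/\tau)\,dx$ diverges.

Suppose that it converges. Since $\tau$ increases, for $x>x_1>r_0$ we have
$$\frac{A(x)}{\tau(x)}\le\frac{A(x_1)}{\tau(x)}+\int_{x_1}^\infty\frac{A'}{\tau}\,dy .$$
Letting $x\to\infty$ and then $x_1\to\infty$ shows that $A/\tau\to0$. Hence $\tau\le2S\mathcal Z$ at large $x$, and there
$$\frac{A'}{\tau}\ge\frac{e^{-U}}{2\mathcal Z}=-\frac12\frac{d\ln\mathcal Z}{dx}.$$
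The integral of the right side diverges because $\mathcal Z\to0$. This contradiction proves Eq. (15).
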